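# Majorana Braiding Quantum Gates in Vortex Cores at a Finite Density of Nonmagnetic Impurities

Claude

*Autonomous unpublished manuscript*

We prove that vortex-core Majorana braiding remains accurate at a small fixed density of strong random nonmagnetic impurities, even when they close the spectral gap. An explicit detour rule realizes every braid, including the $\sqrt Z$, $\sqrt X$ and $X$ gates, with error at most $\exp(-t_V^{\beta})$ per step, where $t_V$ is the duration of a step. Any $\beta<1/5$ is attainable for point impurities, and for Gaussian impurities with arbitrarily weak shape disorder. Any $\beta<1/3$ is attainable if the impurities also modulate the pairing amplitude. An accuracy $\varepsilon$ therefore costs a time polynomial in $\ln(1/\varepsilon)$. On a fixed straight path, by contrast, a single random impurity that can be resonant keeps the mean error above a power of $1/t_V$. The results are asymptotic in $t_V$ and concern screened vortices.

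## I Introduction

Topological quantum computation performs gates by exchanging non-Abelian anyons [1]. A vortex in a two-dimensional topological superconductor binds a Majorana zero mode (MZM), and exchanging two vortices acts as $\gamma_1\to\gamma_2$, $\gamma_2\to-\gamma_1$ [2]. Buss *et al.* simulated the resulting gates in a clean lattice model [3].

Long, Liu, Li and Meng added one or two nonmagnetic impurities to that model [4]. They found numerically that impurities can lower the topological gap and spoil a gate. Slower motion or a short detour repaired some of their examples but not others, and one particular impurity pair gave an $X$-gate success probability of about 0.9985. They left open the treatment of many impurities and the joint choice of path and speed. Related simulations address disordered wires [5–7] and static vortices in correlated disorder [8].

A fixed density of strong impurities raises two new difficulties. A long path cannot stay far from all of them, and their levels can come arbitrarily close to zero energy. Exponential adiabatic estimates [9,10] need a spectral gap, and localization alone does not protect global adiabaticity [11]. The closest rigorous result is the local adiabatic theorem of De Roeck, Elgart and Fraas [12], which follows localized states under weak driving by comparison with a local Hamiltonian. We borrow that idea. A moving vortex, however, is a strong perturbation that carries its state past ever more impurities. We know of no earlier error bound for vortex braiding in this regime.

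In this work we prove such a bound. The vortex passes most impurities at a constant distance and makes wide detours only around rare resonances. Balancing distance against detuning gives a stretched exponential, as in Mott's variable-range hopping and its percolation formulation [13]. Section II defines the model, Sec. III presents the results, and Sec. IV discusses their scope. Four lemmas are proved in the appendices.

## II Theoretical Framework and Analytical Methods

We use the Rashba model of Refs. [3,4] on $\mathbb Z^2$, with $\hbar$, the hopping and the lattice constant equal to 1:

$$
\begin{aligned}
\mathcal H={}&\sum_{x,\delta}e^{i\theta_{x,x+\delta}}c_x^\dagger\left[-1+i\alpha(\delta\times\sigma)^z\right]c_{x+\delta}
+\sum_x c_x^\dagger\left[U(x,t)-\mu+JS\sigma^z\right]c_x\\
&+\sum_x\left[\Delta(x,t)c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}+\text{h.c.}\right]+\mathcal H_{\rm imp}.
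\end{aligned}\tag{1}
$$

Here $\delta$ runs over nearest-neighbor vectors. Distances use the maximum norm, and $B(x,r)$ is the square of radius $r$ about $x$. For vortices at $R_j(t)$,

$$
\Delta=\Delta_0\prod_jF(x-R_j),\qquad
\theta_{xx'}=\sum_j\int_{x'}^{x}A(l-R_j)\cdot dl,\qquad
U=\sum_j\dot R_j\cdot A(x-R_j).\tag{2}
$$

The scalar potential $U$ is that of the moving flux tubes. The $k$th derivatives of $F$ and $A$ are bounded by $C^{k+1}k!$. For $|x|\ge1$, the differences $F-e^{i\arg x}$ and $A-\frac12\nabla\arg x$ obey the same bounds multiplied by $e^{-|x|/\lambda}$, for some screening length $\lambda$.

Away from its core, a vortex is therefore the pure gauge $\frac12\arg(x-R_j)$, up to exponentially small terms. These screened vortices replace the uniform field on a small torus used in Refs. [3,4].

In one *step*, of duration $t_V$, each vortex either rests or moves to a neighboring site. Its speed is proportional to $\exp\{-[u(1-u)]^{-1/(q-1)}\}$, where $u=t/t_V\in[0,1]$ and $q>1$ is chosen below. Thus $|\partial_u^kR|\le C^{k+1}k!^q$ for $k\ge1$, and all these derivatives vanish at both ends.

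Each site $y$ independently carries an impurity with probability $p$, and the impurities are independent and identically distributed. An impurity acts on the patch $B(y,a)$, which has $m=(2a+1)^2$ sites. Outside the patch it may have a potential tail bounded by $V_{\rm t}e^{-|x-y|}$, where $V_{\rm t}\sum_xe^{-|x|}$ is at most half the clean gap $\Delta_t$. Overlapping perturbations add. We treat three classes, all spin independent.

| Class | Random parameters in the patch | $s_*$ | $\beta_*=s_*/(s_*+2)$ |
|---|---|---|---|
| I | strength of a fixed potential profile, with no tail | $1/(2m)$ | $1/(4m+1)$ |
| II | potential on each site | $1/2$ | $1/5$ |
| III | potential and real relative change of $\Delta$ on each site | $1$ | $1/3$ |

Given the tail, these parameters have a uniformly bounded joint density on a bounded range. The range may be arbitrarily large and include both signs. Class I contains the truncated Gaussian. Class II contains point impurities, and the full Gaussian of Ref. [4] once arbitrarily weak site-to-site randomness is added in a large enough patch.

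In the Majorana basis the Bogoliubov–de Gennes matrix is $iM$, with $M$ real and antisymmetric. Gauge transformations $e^{i\chi\tau_z}$ act as real orthogonal matrices. A real vector $\Psi$ defines a Majorana operator with $\|\gamma(\Psi)\|=\|\Psi\|_2$. The many-body evolution $\mathcal U$ obeys $\mathcal U\gamma(\Psi)\mathcal U^\dagger=\gamma(O\Psi)$, where $\dot O=MO$ and $O(0)=1$. For any trial function,

$$
\|O(T)\Psi(0)-\Psi(T)\|_2\le\int_0^T\|\dot\Psi-M\Psi\|_2\,dt.\tag{3}
$$

Our only spectral assumption concerns the clean system. Without a vortex, it has no spectrum in $(-\Delta_t,\Delta_t)$. With one static vortex at any $R$, it has there only a simple zero mode. We choose this mode $\varphi_R$ real, normalized and continuous in $R\in\mathbb R^2$.

By the Combes–Thomas estimate [14], the resolvent of a bounded finite-range Hamiltonian decays exponentially, uniformly at a fixed distance from the spectrum. We fix $0<\kappa\le1/8$ so that the following are bounded by $Ce^{-5\kappa\,\rm distance}$:

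- the vortex-free Green's function, including any impurity tails;
- $\varphi_R$ and the clean one-vortex reduced resolvent;
- the screening corrections.

Constants $C,c$ may depend on the model, the impurity law and $\beta$. They never depend on $t_V$, $p$ or the braid.

Let $\mathcal B$ be the ideal Ising gate of a braid, and let $\gamma_j$ be Majorana operators localized at the initial vortex positions. We define the gate error as

$$
\varepsilon=\max_j\|\mathcal U\gamma_j\mathcal U^\dagger-\mathcal B\gamma_j\mathcal B^\dagger\|.\tag{4}
$$

It includes leakage and dynamical phases, and it does not depend on the occupation of the impurity levels.

## III Analytical Results

### A. Detoured braiding paths at a fixed impurity density

Fix $0<\beta<\beta_*$. Choose $0<s<s_*$, $q>1$ and $\zeta>2/s$ with $\beta(q+\zeta)<1$. Put

$$
D=\lceil 2t_V^\beta/\kappa\rceil,\qquad \ell=\lceil(\zeta/\kappa)\ln D\rceil,\qquad K=e^{\kappa\ell}.
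$$

Since $K$ is of order $D^\zeta$,

$$
D^2\ell^4K^{-s}\to0,\qquad KD^q/t_V\to0\qquad(t_V\to\infty).\tag{5}
$$

Let $G_\Lambda$ be the inverse of the vortex-free matrix $M$ on the infinite lattice, keeping only the impurities centered in $\Lambda$. Call a site $y$ *$r$-resonant* if some rectangle $\Lambda\subset B(y,2r)$ has

$$
\sum_xe^{4\kappa|x-y|}\|G_\Lambda(x,y)\|>e^{\kappa r}.\tag{6}
$$

**Detour rule.** With constants $r_0,r_1$ fixed in the appendices, the following squares are *forbidden*:

1. $B(y,r_1)$, if $y$ carries an impurity;
2. $B(y,3r)$, if $y$ is $r$-resonant for an integer $r_0\le r<\ell$;
3. $B(y,3D)$, if $y$ is $\ell$-resonant.

All other sites are *allowed*. The rule uses only static, local data of the sample without vortices.

**Theorem 1.** *For every $0<\beta<\beta_*$ there are $p_0,C_0,t_0>0$ with the following property. Let $p\le p_0$, $t_V\ge t_0$ and $w\ge C_0t_V^\beta$. Plan any braid of $n$ vortices in $L$ steps, with mutual distances at least $10w$. With probability at least*

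$$
1-n(L+1)\exp(-w/t_V^\beta),
$$

*the braid can be rerouted through allowed sites, within distance $w+2$ of the plan, in at most $4Lw^2$ steps. The rerouted braid has*

$$
\varepsilon\le4Lw^2\exp(-t_V^\beta).\tag{7}
$$

The density $p_0$ is independent of the speed and the target accuracy. No gap is assumed for the disordered system. For example, if the range of a point impurity includes a strength that binds a zero-energy state, the spectrum almost surely contains zero for every $p>0$.

The exponent has a simple interpretation. Resonances within about $1/K$ of zero energy have density at most about $K^{-s}$, so they can be avoided by a distance $D\sim K^{s/2}$. The other levels are followed adiabatically, with error about $e^{-t_V/K}$. Equating $D$ and $t_V/K$ gives $\beta=s/(s+2)$.

The proof rests on four lemmas. The first two are probabilistic.

**Lemma 1.** *For small $p$, uniformly in $y$ and finite $\Lambda$,*

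$$
\mathbb E\sum_x\left(e^{4\kappa|x-y|}\|G_\Lambda(x,y)\|\right)^s\le C.
$$

*Consequently, a site is $r$-resonant with probability at most $Cr^4e^{-s\kappa r}$.*

**Lemma 2.** *Under the conditions of Theorem 1, a given site belongs to a forbidden cluster of diameter at least $w$ with probability at most $\exp(-w/t_V^\beta)$. Clusters are connected through nearest or diagonal neighbors.*

The other two lemmas are deterministic. Fix an allowed site $z$ and write

$$
\|f\|_{(\nu)}=\sum_xe^{\nu|x-z|}|f(x)|.
$$

For $|R-z|\le1$, let $M_z(R)$ describe one static vortex at $R$ and the impurities centered in $B(z,2D)$. We remove its zero mode by the standard bordering construction [15]:

$$
\mathcal M_z(f,b)=\big(M_zf+b\varphi_R,\;-\langle\varphi_R,f\rangle\big).
$$

The extra scalar coordinate $b$ is regarded as located at $z$.

**Lemma 3.** *$\mathcal M_z$ has an inverse $\mathcal G$ on summable vectors. For $\nu=0$ and $\nu=\kappa$,*

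$$
\|\mathcal Gf\|_{(\nu)}\le C\sum_y\omega(y)|f(y)|,\qquad
\omega(y)=e^{\nu|y-z|}\min\{K,e^{\kappa|y-z|}\}.\tag{8}
$$

The response to a source in the core is thus of order one, although the full inverse may be as large as $K$.

Write $(\tilde\psi,b)=\mathcal G(0,-1)$. Then $M_z\tilde\psi+b\varphi_R=0$ and $\langle\varphi_R,\tilde\psi\rangle=1$. Pairing with $\tilde\psi$ gives $b=0$, by antisymmetry. Hence $\psi_z(R)=\tilde\psi/\|\tilde\psi\|_2$ is an exact zero mode, with $\|\psi_z\|_{(\kappa)}\le C$.

If a neighbor $z'$ is also allowed, then $M_{z'}(z')-M_z(z')$ is bounded, and it is $O(e^{-\kappa D})$ on $B(z,D)$. Applying Eq. (8) at $z'$, with $\nu=0$, to this difference acting on $\tilde\psi$ gives

$$
\|\psi_z(z')-\psi_{z'}(z')\|_2\le CKe^{-\kappa D}.\tag{9}
$$

**Lemma 4.** *For a step from $z$ to $z'$, let $M_z(t)$ include the scalar potential $U$. For large $t_V$ there is a real $\Psi(t)$ with*

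$$
\Psi(0)=\psi_z(z),\qquad \Psi(t_V)=\big(1+O(e^{-D})\big)\psi_z(z'),\qquad
\|\dot\Psi-M_z\Psi\|_2\le Ce^{-D}/t_V.
$$

*Moreover, $\|\partial_t^k\Psi\|_{(\kappa)}\le C_kt_V^{-k}$ for $k\ge0$, and all derivatives vanish at the ends of the step.*

*Proof of Theorem 1.* We first construct the paths. By Lemma 2 and a union bound, with the stated probability every forbidden cluster that meets a planned path has diameter below $w$. Fill the holes of these clusters and keep the maximal ones. The exterior sites touching a filled cluster, diagonally included, are allowed. They are also connected by nearest-neighbor steps, by Kesten's boundary lemma [16].

Replace every planned position inside a filled cluster by one fixed site of its exterior boundary. Each planned step then falls into one of three cases:

- Both ends are outside the filled clusters, and the step is kept.
- Both ends are in the same filled cluster, and the vortex rests.
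- One end is in a filled cluster and the other on its boundary, and the vortex walks at most $(w+2)^2\le4w^2$ steps along that boundary.

The vortices wait for each other after each planned step. They stay within $w+2$ of the plan, so linear interpolation deforms the new braid into the planned one without collisions.

Next we follow vortex $j$ through a step starting at $z$. On $B(z,D+1)$, the other vortices act, up to $O(e^{-\kappa D})$, as the gauge

$$
\chi_j(x,t)=\tfrac12\sum_{k\ne j}\arg\big(x-R_k(t)\big),
$$

which we continue continuously along the path. In Eq. (3) we use $e^{i\chi_j\tau_z}\Psi(t)$, truncated to $B(z,D)$. The truncation, the screening corrections and the omitted impurity tails each add $O(e^{-\kappa D})$ to the residual. Equation (9) joins consecutive steps. The error per step is therefore at most

$$
C(t_V+K)e^{-\kappa D}+Ce^{-D}=o\big(e^{-t_V^\beta}\big).
$$

Define $\gamma_j$ by the normalized initial trial vectors. Their supports are disjoint, so they anticommute exactly. Summing over steps gives Eq. (7), once we identify the gate.

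The vector $\psi_z(z)$ depends only on $z$, because its overlap with $\varphi_z$ fixes its sign. If vortex $j$ ends at the initial position of vortex $k$, then $\chi_j(T)=\chi_k(0)+\pi n_j$, and so $\gamma_j\to(-1)^{n_j}\gamma_k$. The integers $n_j$ depend only on the homotopy class of the braid. In an elementary exchange of $j$ and $k$, the sum $\chi_j+\chi_k$, evaluated at the two cores, changes by $\pm\pi$. The other phases return to their initial values. Thus $n_j+n_k=\pm1$, and exactly one of the two operators changes sign. This is the Ising rule [2]. ∎

### B. Nonmagnetic impurity effects on $\sqrt Z$, $\sqrt X$ and $X$ gate construction

For two vortices, put $d^\dagger=(\gamma_1-i\gamma_2)/2$. One exchange gives

$$
\|\mathcal Ud^\dagger\mathcal U^\dagger\mp id^\dagger\|\le\varepsilon.
$$

The odd state therefore acquires the phase $\pm\pi/2$ relative to the even state, up to $O(\varepsilon)$, with dynamical contributions included.

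For four vortices, let $p^s_{10}$ be the probability of measuring the logical occupations $01$ after preparing $10$. Each logical projector is a product of two factors $(1\pm i\gamma_j\gamma_k)/2$, so it evolves to within $2\varepsilon$ of its ideal image. For the $X$ gate, this bounds the norm of the failed component of the state. Hence

$$
|p^s_{10}-\tfrac12|\le2\varepsilon\quad(\sqrt X),\qquad p^s_{10}\ge1-4\varepsilon^2\quad(X).\tag{10}
$$

For any of these gates, take $w=t_V^{2\beta}$ and $L=O(w)$. The gate error and the probability of an unsuitable sample are then both $O(t_V^{6\beta}e^{-t_V^\beta})$. Both fall below a target $\varepsilon_0$ in total time $O\big([\ln(1/\varepsilon_0)]^{6+1/\beta}\big)$.

### C. Nonmagnetic impurity effects on a fixed path

We now show what is lost when the path ignores the impurities. Let $g=g_\mu\tau_z+g_\Delta\tau_x+g_J\sigma^z$ be the on-site block of the inverse clean vortex-free Hamiltonian, in the Nambu basis. A point impurity of strength $V$ binds a zero-energy state when

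$$
\det(1+V\tau_zg)=\left[1+2g_\mu V+(g_\mu^2+g_\Delta^2-g_J^2)V^2\right]^2=0.\tag{11}
$$

The roots are $1/V_\pm=-g_\mu\pm(g_J^2-g_\Delta^2)^{1/2}$, which are real and distinct when $|g_J|>|g_\Delta|$.

This is not an exceptional situation. With band energy $\xi_k$ and Rashba splitting $\alpha_k$, the Bloch determinant is $Y=X^2+4\alpha_k^2\Delta_0^2$, where $X=\xi_k^2+\Delta_0^2-(JS)^2-\alpha_k^2$. Differentiating $\ln Y$ and averaging over $k$ gives $g_J=-JS\,\overline{X/Y}$ and $g_\Delta=\Delta_0\,\overline{(X+2\alpha_k^2)/Y}$. At weak spin-orbit coupling, $|g_J/g_\Delta|$ generically approaches $|JS/\Delta_0|$, which exceeds 1 in the topological phase.

**Theorem 2.** *Suppose $V_\pm$ are real, finite and distinct. Move one vortex along the axis from $(-L,0)$ to $(L,0)$, where $(\ln t_V)^2\le L\le t_V$. For any neighborhood of $\{V_+,V_-\}$ there is a constant $k$ such that the following holds for large $t_V$. For one point impurity at some site $y=(0,b)$, with $b=O(\ln t_V)$,*

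$$
\|O(T)\varphi_{(-L,0)}-\varphi_{(L,0)}\|_2\ge t_V^{-k}
$$

*on an interval of strengths of length $t_V^{-k}$ in that neighborhood.*

Suppose the position is uniform in $B(0,L)$ and the density of strengths is bounded below near $V_\pm$. These events alone then give a mean error of at least a power of $1/t_V$.

*Proof.* Near $V_\pm$, the determinant (11) is a nonvanishing multiple of the product of the levels near zero. These levels are analytic in $V$ and come in opposite pairs. The determinant has a double zero, so exactly two levels cross zero, each linearly.

Every small energy $E$ thus has four normalized bound states $f$, at strengths near $V_\pm$. At $E=0$, their spinors $V\tau_zf(y)$ span the two eigenspaces of $\tau_zg$ and hence form a basis of $\mathbb C^4$. By continuity, they form a uniformly conditioned basis for $|E|\le E_1$, with a constant $E_1>0$.

Let $N_j$ be the norm of $\varphi_0$ on row $j$. The hopping between rows is invertible, since its spin determinant has modulus $1+\alpha^2$. The zero-mode equation therefore gives $N_{j-1}\le C(N_j+N_{j+1})$. Iterating down to a row where $\varphi_0$ is nonzero gives $N_j+N_{j+1}\ge e^{-Cj}$ for large $j$. Because $\varphi_0$ decays exponentially, some site $(j',b)$ with $b\in\{j,j+1\}$ and $|j'|\le Cj$ has $|\varphi_0(j',b)|\ge e^{-C'j}$. Take $j=\lceil C_1\ln t_V\rceil$ with $C_1$ large.

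Join the clean trial functions of Lemma 4, rescaled by factors $1+O(Le^{-D})$, into one smooth $\Psi(t)$. Put

$$
v(t)=e^{-i\chi(y,t)\tau_z}\Psi(t,y),\qquad \chi(x,t)=\tfrac12\arg\big(x-R(t)\big).
$$

When the vortex is at $(-j',0)$, translation covariance gives $|v|\ge t_V^{-C}$. Since $\dot v$ is bounded, $\|v\|_{L^2}$ is also at least a power of $1/t_V$.

Let $\hat v(E)=\int_0^Te^{iEt}v\,dt$, where $T\le2t_V^2$. Repeated integration by parts shows that the $L^2$ norm of $\hat v$ on $|E|>E_1$ is smaller than every power of $1/t_V$. The endpoint terms are $O(e^{-\kappa L}/|E|)$. By Plancherel's identity, some $|E|\le E_1$ has $|\hat v(E)|\ge c\|v\|_{L^2}$. One of the four bound states at that energy then satisfies

$$
|\langle V\tau_zf(y),\hat v(E)\rangle|\ge c\|v\|_{L^2}.
$$

At this strength, let $\Xi(t)$ be the exact solution starting from $e^{i\chi\tau_z}f$ truncated to $B(y,b/2)$. By Eq. (3), it stays within $CTe^{-cb}$ of the truncated function $e^{-iEt}e^{i\chi\tau_z}f$. Up to the residual of $\Psi$,

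$$
\partial_t\langle\Xi,\Psi\rangle=i\langle\Xi(t,y),V\tau_z\Psi(t,y)\rangle.
$$

The left side integrates to $\langle\Xi(T),\Psi(T)-O(T)\Psi(0)\rangle$. Therefore

$$
\|O(T)\varphi_{(-L,0)}-\varphi_{(L,0)}\|_2\ge\big(c-CT^{3/2}e^{-cb}\big)\|v\|_{L^2}-CLe^{-D}.
$$

For large $C_1$ this is at least a power of $1/t_V$. Finally, $O(T)$ is Lipschitz in $V$ with constant $T$, which gives the interval of strengths. ∎

## IV Conclusion and Future Prospects

The detours tested numerically in Ref. [4] extend to a rule that provably works for arbitrary braids at a fixed density of strong impurities, with no spectral gap. Its error is stretched-exponentially small in $t_V$, whereas slowing down on a fixed straight path can leave a power-law mean error. The proof uses only a neighborhood of the paths, so it also covers finite samples with sufficiently distant edges.

We have not evaluated $p_0$ or $t_0$, so the bounds make no numerical prediction for the small lattices of Ref. [4]. They also do not explain the two-impurity effect reported there. The protocol requires knowledge of the impurities near the paths, and the model uses prescribed screened vortices without noise or residual interactions. Unscreened vortices, dense disorder and the optimality of the exponents remain open.

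**Data Availability Statement** This work is analytical, and no simulations were performed.

## Appendix A: Green's function moments

We prove Lemma 1 by the fractional-moment method [17]. A scalar impurity shifts particle and hole energies in opposite directions, so the usual monotone averaging is unavailable. For other treatments of nonmonotone potentials see Ref. [18]. Here we combine polynomial averaging with a fermionic linked-cluster expansion; a supersymmetric cluster expansion for random operators appears in Ref. [19].

Condition on the impurity positions and tails, and include the tails in a background matrix $M^0$. Let $W_y$ be the antisymmetric matrix of patch $y$, equal to zero if $y$ is empty. Take Gaussian Grassmann variables $\eta$ with covariance $(M^0)^{-1}$. Suppressing spinor indices,

$$
Z(\Lambda)=\Big\langle\prod_{y'\in\Lambda}e^{-\eta W_{y'}\eta/2}\Big\rangle,\qquad
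Z(\Lambda)G_\Lambda(x,y)=\Big\langle\eta_x\eta_y\prod_{y'\in\Lambda}e^{-\eta W_{y'}\eta/2}\Big\rangle.
$$

The polynomial $Z$ has constant term 1, so it is almost surely nonzero.

Apply Wick's theorem, treating each exponential as a single vertex. All vertices are even, so both external legs lie in one connected component. Summing the other components gives the finite identity

$$
G_\Lambda(x,y)=\sum_{S\subset\Lambda}\Gamma_{xy}(S)\,\frac{Z(\Lambda\setminus S)}{Z(\Lambda)}.\tag{A1}
$$

Here $\Gamma_{xy}(S)$ sums the connected diagrams with vertex set $S$. It vanishes unless all of $S$ is occupied.

*Diagrams.* Bound every line by $Ce^{-5\kappa\,\rm length}$ and every vertex coefficient by $C$. Call the resulting deterministic majorant $\bar\Gamma$. A diagram with $j$ vertices has at most $2mj+1$ lines, and $|x-y|$ is at most their total length plus $2aj$.

Build the diagram from $y$ by repeatedly choosing the partner of the first unpaired leg. Each site belongs to at most $m$ patches, and each new vertex offers at most $2^{4m}$ monomials. After inserting the exponential weight and taking the power $s$, each line sum costs at most $C\sum_xe^{-s\kappa|x|}$. Hence

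$$
\sum_x\sum_{|S|=j}\left(e^{4\kappa|x-y|}\bar\Gamma_{xy}(S)\right)^s\le C^{j+1}.\tag{A2}
$$

*Ratios.* Switch off the parameters of $S$ successively, one impurity at a time in class I and one site at a time otherwise. The ratio in Eq. (A1) becomes a product of factors $1/Q$. Each $Q$ is a polynomial in the parameters being removed, with $Q(0)=1$, and later factors do not depend on those parameters. Bounding the joint density by a constant, we can integrate in the order of removal. It suffices to show $\int|Q|^{-s}\le C$ over a ball of fixed radius $\rho$, uniformly in the coefficients of $Q$.

In classes I and II, $Q=\prod_i(1-V/V_i)$ has degree at most $2m$ and $2$, respectively, because each site has four Grassmann variables. A factor with $|V_i|\ge2\rho$ has modulus at least $1/2$. Any other factor has modulus at least $|V-V_i|/2\rho$. Hölder's inequality gives the bound for $s<s_*$.

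In class III, let $h=(V,\delta\Delta)$. The on-site perturbation has Pfaffian $\pm|h|^2$, with $|h|$ the Euclidean norm. So $Q=1+b\cdot h+b'|h|^2$, with real coefficients. Consider the set where $|Q|<t<1/2$.

- If $|b'|\ge1/(4\rho^2)$, it lies in an annulus of area at most $2\pi t/|b'|$.
- Otherwise, $h\cdot\nabla Q=Q-1+b'|h|^2\le-1/4$ on this set, so it meets each ray in length $O(t)$.

In both cases its area is $O(t)$, which gives the bound for $s<1$.

The $s$th moment of the ratio is therefore at most $C^{|S|}$. The set $S$ is occupied with probability $p^{|S|}$, so Eqs. (A1) and (A2) bound the expectation in Lemma 1 by $C\sum_j(Cp)^j$. The resonance bound follows from Markov's inequality and a union over $O(r^4)$ rectangles. ∎

## Appendix B: Size of the forbidden clusters

We prove Lemma 2. Call the squares in rules 1 and 2 *small*. Whether a small square is forbidden by its rule depends only on impurities centered inside it.

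Suppose small squares connect a site $x$ to distance $D$, and take a shortest chain of overlapping or touching squares that does so. Its radii satisfy $\sum_i\rho_i\ge D/3$, and nonconsecutive squares are disjoint. The odd-numbered events are thus independent, as are the even-numbered ones. The chain has probability at most $\prod_iP_i^{1/2}$, where $P_i$ are the individual probabilities.

The first square has at most $9\rho_1^2$ positions, and each subsequent one has at most $49\rho_i^2\rho_{i+1}^2$. With $c_1=s\kappa/12$, the connection probability is at most

$$
e^{-c_1D/3}\sum_{j\ge1}\Theta^j,\qquad
\Theta=49r_1^4e^{c_1r_1}\sqrt p+C\sum_{r\ge r_0}r^6e^{-s\kappa r/4}.
$$

Choose $r_0$ large, then $r_1$ as required in Appendix C, and then $p_0$ small, so that $\Theta\le1/2$. None of these choices depends on $t_V$.

Now tile the lattice with blocks of side $D$. Call a block *bad* if one of its sites starts such a connection, or if an $\ell$-resonant site lies within $4D$ of it. By Lemma 1 and Eq. (5),

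$$
P_{\rm bad}\le CD^2\big(e^{-c_1D/3}+\ell^4K^{-s}\big)\to0.
$$

For large $t_V$, this event depends only on impurities within $5D$ of the block.

Choose $C_0$ so that $w\ge4D$. A cluster of diameter at least $w$ containing $x$ has a path from $x$ to distance $w/2$. Every site of that path is joined along it to distance $D$, either through small squares alone or through a square of rule 3. So every block visited is bad.

There is then a self-avoiding path of $j=\lceil w/2D\rceil$ bad blocks starting at the block of $x$. There are at most $8^j$ such paths, and a fixed fraction of the blocks in each are mutually independent. The probability is at most $(8P_{\rm bad}^{\,c})^j$, which is below $\exp(-w/t_V^\beta)$ for large $t_V$. ∎

## Appendix C: Local inverse at an allowed site

We prove Lemma 3 by gluing local Green's functions, as in multiscale analysis [20]. We construct $P$, column by column, with $\mathcal M_zP=1+\mathcal E$. The weight satisfies $\omega\ge1$, $\omega(z)=1$ and $\omega(x)\le e^{2\kappa|x-y|}\omega(y)$.

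*Distant columns.* Let $d=|y-z|\ge2r_0$, and put

$$
r=\min\{\lfloor d/2\rfloor,\ell\},\qquad \Lambda=B(y,2r)\cap B(z,2D).
$$

The sum in Eq. (6) is at most $e^{\kappa r}$ in each of the three possible cases:

- If $r<\ell$, then $d\le3r$ and rule 2 applies.
- If $r=\ell$ and $d\le3D$, rule 3 applies.
- If $d>3D$, then $\Lambda$ is empty, and the clean bound suffices for large $r_0$.

On $B(y,r+1)$ the gauge $\frac12\arg(x-R)$ is single valued. Let $P(\cdot,y)$ be $G_\Lambda(\cdot,y)$ in this gauge, truncated to $B(y,r)$. Then $\|P(\cdot,y)\|_{(\nu)}\le e^{\nu d+\kappa r}\le\omega(y)$.

The truncation error lies at distance $r$ or $r+1$ from $y$. Its $\omega$-weighted norm is at most $Ce^{(\kappa-4\kappa+2\kappa)r}\omega(y)$. For $r_0>a$, the remaining errors come from screening corrections, omitted impurity tails and the overlap with $\varphi_R$. Each has a coefficient $O(e^{-4\kappa r})$ on the square and contributes at most $Ce^{-3\kappa r}\omega(y)$. Thus, for large $r_0$,

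$$
\sum_x\omega(x)\|\mathcal E(x,y)\|\le\tfrac12\omega(y).\tag{C1}
$$

*Core columns.* For $d<2r_0$ and for the extra coordinate, use the clean bordered inverse

$$
(f,b)\mapsto\big(M_{\rm red}^{-1}f-b\varphi_R,\;\langle\varphi_R,f\rangle\big),
$$

where $M_{\rm red}^{-1}$ is the clean one-vortex reduced resolvent. These columns decay at rate $5\kappa$. Their only error comes from impurities, all centered farther than $r_1$ from $z$. Equation (C1) follows by taking $r_1$ large.

Therefore $\mathcal G=P(1+\mathcal E)^{-1}$ is a right inverse satisfying Eq. (8). For $\nu=0$ the weight is bounded, so $\mathcal M_z$ is onto on summable vectors. Its transpose $-\mathcal M_z$ is then injective on bounded vectors, and the inverse is two sided. ∎

## Appendix D: Transport through one step

We prove Lemma 4 with an adiabatic expansion of the type used in Refs. [9,10]. The essential point is that each order costs only one factor of $K$.

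Remove $U$ by the gauge $\chi=-\int_0^tU\,dt$, and let primes denote $\partial_u$. In this gauge, $M_z'$ involves only $\operatorname{curl}A$ and $(\nabla-2iA)F$, both exponentially localized at the core. Thus

$$
\|\mathcal M_z^{(j)}f\|_{(2\kappa)}\le C^{j+1}j!^q\|f\|_{(0)},\qquad j\ge1.
$$

The required bounds on $\varphi_R^{(j)}$ follow by differentiating its spectral projection. This is a contour integral of the clean resolvent on $|E|=\Delta_t/2$, which is bounded in the weighted norm for small $\kappa$.

By Eq. (8), $\mathcal G\mathcal M_z^{(j)}$ has operator norm at most $C_2^jj!^q$ in $\|\cdot\|_{(\kappa)}$, with no factor of $K$. Induction in

$$
\mathcal G^{(k)}=-\sum_{j=1}^k\binom kj\mathcal G\mathcal M_z^{(j)}\mathcal G^{(k-j)}
$$

gives

$$
\|\mathcal G^{(k)}f\|_{(\kappa)}\le(2C_2)^kk!^q\|\mathcal Gf\|_{(\kappa)}.\tag{D1}
$$

Write $\psi=\psi_z$ and $\mathcal G(f,0)=(\mathcal Sf,b)$. If $f\perp\psi$, pairing with $\psi$ gives $b=0$, so $M_z\mathcal Sf=f$.

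We use the Gevrey norms of Ref. [21],

$$
[f]_\rho=\sum_{k\ge0}\frac{\rho^{qk}}{k!^q}\sup_u\|f^{(k)}(u)\|_{(\kappa)}.
$$

They are submultiplicative, and integration from $0$ to $u$ is bounded in them. The inequality $(k+1)\sigma(\rho-\sigma)^k\le\rho^{k+1}$ gives $[f']_{\rho-\sigma}\le\sigma^{-q}[f]_\rho$. By Eq. (D1) and $1\le\|\tilde\psi\|_2\le C$, there is a constant $\rho>0$ with $[\psi]_\rho+[\psi']_\rho\le C$ and $[\mathcal S]_\rho\le CK$.

Starting from $\psi_0=\psi$, define

$$
h_k=\mathcal S\psi_{k-1}',\qquad b_k=-\int_0^u\langle\psi,h_k'\rangle\,du,\qquad \psi_k=h_k+b_k\psi.
$$

Then $\psi_k'\perp\psi$ for every $k$, and so $M_z\psi_k=\psi_{k-1}'$. Since $\psi_k'=h_k'+b_k'\psi+b_k\psi'$, each order uses one factor $\mathcal S$ and one derivative. Reducing $\rho$ by $\rho/2D$ per order gives

$$
[\psi_k]_{\rho/2}+[\psi_k']_{\rho/2}\le C(CKD^q)^k,\qquad k\le D.
$$

Set $\Psi=\sum_{k=0}^Dt_V^{-k}\psi_k$. Its residual is exactly $t_V^{-D-1}\psi_D'$. By Eq. (5), $CKD^q/t_V\le1/e$ for large $t_V$. This proves the residual and derivative bounds.

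All derivatives of $\mathcal M_z$ vanish at $u=0,1$. By induction, so do $h_k$, $\psi_k'$ and all their derivatives. Hence $\Psi=\psi$ at $u=0$, and $\Psi=(1+o(1))\psi$ at $u=1$ with a real coefficient. Equation (3) and conservation of the norm show that this coefficient is $1+O(e^{-D})$. Undoing the gauge completes the proof. ∎
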